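\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\title[Lyapunov exponents determine singular values]{The Lyapunov exponents of a randomly rotated complex matrix determine its singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the singular values of a matrix $A\in GL_n(\C)$ can be recovered from the Lyapunov exponents of the product $AU_N\cdots AU_1$, where the $U_i$ are independent Haar unitary matrices, and also from its moment Lyapunov exponents of any one order $p>0$. In particular, the Lyapunov spectrum of a product of complex Gaussian matrices determines the spectrum of their covariance.
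\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an invertible complex $n\times n$ matrix. For a subspace $L\subset\C^n$ with an orthonormal basis $v_1,\ldots,v_k$, put
\[
 J(A,L)=|Av_1\wedge\cdots\wedge Av_k|.
\]
Taking $L$ uniformly distributed among the $k$-dimensional complex subspaces, we define
\[
 \Lambda_k^0(A)=\E\log J(A,L),\qquad
 \Lambda_k^p(A)=\frac1p\log\E J(A,L)^p\quad (p\ne0),\qquad 1\le k\le n.
\]
These numbers depend only on the singular values of $A$.

They describe the growth of the product $P_N=AU_N\cdots AU_1$, where $U_1,U_2,\ldots$ are independent Haar unitary matrices. For a fixed $L$, the subspaces $U_iP_{i-1}L$ are independent and uniformly distributed. Consequently, the Lyapunov exponents $\mu_1\ge\cdots\ge\mu_n$ of the product satisfy
\begin{equation}\label{eq:Newman}
 \mu_1+\cdots+\mu_k=\Lambda_k^0(A)
\end{equation}
(see \cite{N} and \cite[Section 2.1]{F}). For the same reason, $\E J(P_N,L)^p=\exp(Np\Lambda^p_k(A))$, and the numbers $\Lambda_k^p$ are called the moment, or generalized, Lyapunov exponents of order $p$.

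Forrester \cite{F} expressed all Lyapunov exponents of a product of complex Gaussian matrices through the eigenvalues of their covariance. We consider the inverse problem: do the $n$ numbers $\Lambda_1^p(A),\ldots,\Lambda_n^p(A)$ determine the $n$ singular values of $A$? In free probability, which corresponds to $n=\infty$, the distribution of the Lyapunov exponents is given by the $S$-transform and therefore determines that of the singular values; see Kargin \cite{K} and Haagerup and M\"oller \cite{HM}. For finite $n$, the case $p=2$ is immediate, since the averages are multiples of the elementary symmetric polynomials in the squared singular values. For real matrices and $p=1$, the averages are multiples of the intrinsic volumes of an ellipsoid, and the question is a conjecture of Gusakova and Zaporozhets. It was proved by Petrov and Tarasov \cite{PT} for $n=3$, and by Myroshnychenko, Tatarko, and Yaskin \cite{MTY} for every $n$. We know of no earlier result in arbitrary finite dimension for the Lyapunov exponents themselves, that is, for $p=0$.

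For complex matrices, we answer the question for every $n$ and every $p\ge0$.

\begin{theorem}\label{thm:main}
Let $p\ge0$. If $A,B\in GL_n(\C)$ satisfy $\Lambda_k^p(A)=\Lambda_k^p(B)$ for $1\le k\le n$, then $A$ and $B$ have the same singular values.
\end{theorem}

By a complex ellipsoid we mean the image of the unit ball of $\C^n$ under an element of $GL_n(\C)$.

\begin{corollary}\label{cor}
\textup{(i)} Let $G$ be a random element of $GL_n(\C)$ with a given bi-unitarily invariant law such that $\E\log^+\|G^{\pm1}\|<\infty$. Then the Lyapunov exponents of a product of independent copies of $AG$ determine the singular values of $A$. In particular, if $G$ is a standard complex Gaussian matrix and $\Sigma$ is positive definite, the Lyapunov exponents of $\Sigma^{1/2}G$ determine the eigenvalues of $\Sigma$.

\textup{(ii)} Fix $t>0$. A complex ellipsoid in $\C^n$ is determined, up to a unitary map, by the $t$th moments of the volumes of its projections onto random complex subspaces of dimensions $1,\ldots,n$.
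\end{corollary}

The case $t=1/2$ of (ii) is the complex counterpart of the Gusakova--Zaporozhets conjecture. For $p>0$, the proof identifies the singular values as the solution of an explicit maximization problem (Lemma~\ref{lem:max}). The theorem does not extend to all negative $p$; see Remark~\ref{rem:negative}. Our argument relies on a determinantal formula which is special to the unitary group, and it does not settle the problem for real matrices.

\section{Preliminaries}

Let $x_1,\ldots,x_n>0$ be the eigenvalues of $A^*A$, listed in any order. We write
\[
 \eta=(\log x_1,\ldots,\log x_n),\qquad
 Q(u)=\prod_{i=1}^n(1+x_iu)=\sum_{j=0}^ns_ju^j.
\]
As in \cite{BNST,MTY}, we will treat $s_1,\ldots,s_n$ as independent positive variables, without requiring the roots of the polynomial to be real.

For a unitary matrix $U$, let $D_k$ be the $k$th leading principal minor of $U^*\operatorname{diag}(x_1,\ldots,x_n)U$, and let $D_0=1$. If $U$ is Haar distributed, then $D_k$ has the same law as $J(A,L)^2$, where $L$ is a random $k$-dimensional subspace. The Gelfand--Naimark formula (see \cite[Chapter IV, Theorem 5.7]{H}) states that, for $\nu\in\R^n$ and distinct $x_i$,
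\begin{equation}\label{eq:GN}
 \frac{\det\big(x_i^{\nu_j+n-j}\big)}{\det\big(x_i^{n-j}\big)}
 =\prod_{i<j}\Big(1+\frac{\nu_i-\nu_j}{j-i}\Big)\;
 \E\prod_{k=1}^n\Big(\frac{D_k}{D_{k-1}}\Big)^{\nu_k}.
\end{equation}

For $1\le l\le n$ and $t\in\R$, let $h_l(t)$ be the divided difference of the function $w\mapsto w^{t+l-1}$ at the nodes $x_1,\ldots,x_l$. It is a smooth function of $t$ and of the nodes. For distinct nodes,
\begin{equation}\label{eq:h}
 h_l(t)=\sum_{a=1}^l\frac{x_a^{t+l-1}}{\prod_{b\le l,\,b\ne a}(x_a-x_b)}.
\end{equation}
The basic properties of divided differences give
\begin{equation}\label{eq:h-values}
 h_l(0)=1,\qquad h_l(-1)=\cdots=h_l(1-l)=0,
\end{equation}
and
\begin{equation}\label{eq:branch}
 h_l(t)=h_{l+1}(t)-x_{l+1}h_{l+1}(t-1).
\end{equation}
We will work with the Toeplitz determinants
\[
 \tau^l_k(t)=\det\big(h_l(t-i+j)\big)_{i,j=1}^k,\qquad 1\le k\le l,\qquad \tau_0^l(t)=1.
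\]
When $t$ is a positive integer, these are the Schur polynomials of rectangular shape.

Finally, let
\[
 \Omega=\{q\in\R^n:\ q_1>\cdots>q_n\}.
\]
A Gelfand--Tsetlin pattern is an array $z=(z_k^l)_{1\le k\le l\le n}$ of real numbers such that
\begin{equation}\label{eq:interlace}
 z_k^{l+1}\ge z_k^l\ge z_{k+1}^{l+1},\qquad 1\le k\le l<n.
\end{equation}
We call it strict if all these inequalities are strict. Its $l$th row is denoted by $z^l$, and the sum of this row by $\langle z^l\rangle$, with $\langle z^0\rangle=0$. The patterns with a given top row $z^n=q\in\Omega$ form a compact convex polytope, whose interior is nonempty and consists of the strict patterns.

\section{Auxiliary lemmas}

We begin by relating the determinants $\tau_k^l$ to the moments of $J(A,L)$.

\begin{lemma}\label{lem:moments}
For $1\le k\le n$ and $t\in\R$,
\begin{equation}\label{eq:moments}
 \tau_k^n(t)=c_k(t)\,\E J(A,L)^{2t},\qquad
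 c_k(t)=\prod_{1\le i\le k<j\le n}\Big(1+\frac t{j-i}\Big).
\end{equation}
Moreover, for $0\le k\le l\le n$, we have $\tau_k^l(t)>0$ when $t>-1$, and
\begin{equation}\label{eq:tau-values}
 \tau_k^l(0)=1,\qquad \tau_l^l(t)=(x_1\cdots x_l)^t.
\end{equation}
\end{lemma}

\begin{proof}
By continuity, we may assume that the $x_i$ are distinct. Formula \eqref{eq:h} shows that the $n\times n$ matrix $\big(h_n(\nu_i-i+j)\big)$ is the product of $\big(x_a^{\nu_i+n-i}\big)_{i,a}$ and a matrix independent of $\nu$. For $\nu=0$ its determinant equals $1$, by \eqref{eq:h-values}. Hence, for every $\nu$, its determinant is the left-hand side of \eqref{eq:GN}.

Let $\nu_1=\cdots=\nu_k=t$ and $\nu_{k+1}=\cdots=\nu_n=0$. By \eqref{eq:h-values}, the matrix is then block triangular with determinant $\tau_k^n(t)$, and \eqref{eq:GN} becomes \eqref{eq:moments}. The remaining assertions follow by applying \eqref{eq:moments} in dimension $l$.
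\end{proof}

The following bilinear identities are instances of the Desnanot--Jacobi identity. The first of them is known as the $Q$-system of type $A$.

\begin{lemma}\label{lem:bilinear}
Fix $t\in\R$ and $1\le k\le l<n$. Write $\tau_j=\tau_j^{l+1}(t)$ and $\sigma_j=\tau_j^l(t)$, and let the superscripts $\pm$ indicate that $t$ is replaced by $t\pm1$. Then
\begin{align}
 \tau_k^2-\tau_{k+1}\tau_{k-1}&=\tau_k^-\tau_k^+,\label{eq:B0}\\
 \tau_k\sigma_{k-1}-\tau_{k-1}\sigma_k&=x_{l+1}\tau_k^-\sigma_{k-1}^+,\label{eq:B1}\\
 \tau_k\sigma_k-\tau_{k+1}\sigma_{k-1}&=\tau_k^-\sigma_k^+.\label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
Let $M$ be a matrix with rows and columns indexed by $0,\ldots,k$. Denote by $M[a,b]$ the minor obtained by deleting row $a$ and column $b$, and by $M^\circ$ the minor obtained by deleting both extreme rows and both extreme columns. The Desnanot--Jacobi identity reads
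\[
 M^\circ\det M=M[0,0]\,M[k,k]-M[0,k]\,M[k,0].
\]

We apply it to three matrices. The first is $M_1=\big(h_{l+1}(t-i+j)\big)_{i,j=0}^k$. The matrix $M_2$ is obtained from $M_1$ by replacing row $0$ with $(1,x_{l+1},\ldots,x_{l+1}^k)$. The matrix $M_3$ is obtained from $M_1$ by replacing $h_{l+1}$ with $h_l$ in columns $1,\ldots,k$. By \eqref{eq:branch}, subtracting $x_{l+1}$ times column $j-1$ from column $j$, successively from right to left, changes $h_{l+1}$ into $h_l$ in all columns but the first. In $M_2$, it also turns row $0$ into $(1,0,\ldots,0)$. The same operations apply to the minors, and we find
\[
\begin{array}{c|cccccc}
 M&\det M&M^\circ&M[0,0]&M[k,k]&M[0,k]&M[k,0]\\ \hline
 M_1&\tau_{k+1}&\tau_{k-1}&\tau_k&\tau_k&\tau_k^-&\tau_k^+\\
 M_2&\sigma_k&\tau_{k-1}&\tau_k&\sigma_{k-1}&\tau_k^-&x_{l+1}\sigma_{k-1}^+\\
 M_3&\tau_{k+1}&\sigma_{k-1}&\sigma_k&\tau_k&\tau_k^-&\sigma_k^+
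\end{array}
\]
The three rows of the table yield \eqref{eq:B0}, \eqref{eq:B1}, and \eqref{eq:B2}.
\end{proof}

Next we regard $\frac12|\eta|^2=\frac12\sum_i\log^2x_i$ as a function of the logarithms of the coefficients of $Q$. Its monotonicity is the sum of squared logarithms inequality of Borisov, Neff, Sra, and Thiel \cite{BNST}; see also \cite{S}. We will need its convexity as well.

\begin{lemma}\label{lem:Phi}
There is a smooth strictly convex function $\Phi:\R^n\to\R$ such that
\begin{equation}\label{eq:Phi}
 \Phi(\log s_1,\ldots,\log s_n)=\tfrac12|\eta|^2
\end{equation}
for all $x_1,\ldots,x_n>0$, and $\partial_j\Phi>0$ on $\R^n$ for $1\le j<n$.
\end{lemma}

\begin{proof}
For $y\in\R^n$, put $Q_y(u)=1+\sum_{j=1}^ne^{y_j}u^j$ and
\[
 \Phi(y)=\int_0^1\log Q_y(u)\,\frac{du}u
 +\int_1^\infty\log\frac{Q_y(u)}{e^{y_n}u^n}\,\frac{du}u-\frac{n\pi^2}6.
\]
The integrands and their derivatives in $y$ are $O(1)$ at zero and $O(u^{-2})$ at infinity, locally uniformly in $y$. Thus $\Phi$ is smooth, and
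\begin{equation}\label{eq:dPhi}
 \partial_j\Phi(y)=\int_0^\infty\frac{e^{y_j}u^{j-1}}{Q_y(u)}\,du>0,\qquad 1\le j<n.
\end{equation}
The second derivative of $\log Q_y(u)$ in a direction $d\in\R^n$ is the variance of a random variable which takes the values $0,d_1,\ldots,d_n$ with probabilities proportional to $1,e^{y_1}u,\ldots,e^{y_n}u^n$. It is positive for $d\neq0$, so $\Phi$ is strictly convex.

If $Q_y=Q$, then $\Phi(y)=\sum_i\varphi(\eta_i)$, where
\[
 \varphi(a)=\int_0^1\big(\log(1+e^au)+\log(1+e^{-a}u)\big)\frac{du}u-\frac{\pi^2}6.
\]
Since $\varphi(0)=0$ and $\varphi'(a)=\log(1+e^a)-\log(1+e^{-a})=a$, we obtain \eqref{eq:Phi}.
\end{proof}

We now extend this function to a Hamiltonian. Given $q,\xi\in\R^l$, define polynomials $R_k(u)=R_k(u;q,\xi)$, $0\le k\le l$, by $R_0=1$, $R_1=1+e^{\xi_1}u$, and
\begin{equation}\label{eq:rec}
 R_{k+1}-R_k=e^{\xi_{k+1}}u\big(R_k-e^{q_{k+1}-q_k}R_{k-1}\big),\qquad 1\le k<l.
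\end{equation}
The expression in parentheses equals $(R_k-R_{k-1})+(1-e^{q_{k+1}-q_k})R_{k-1}$. Induction therefore gives
\begin{equation}\label{eq:expansion}
 R_n(u;q,\xi)=\sum_{I\subset\{1,\ldots,n\}}C_I(q)\,u^{|I|}\prod_{k\in I}e^{\xi_k},\qquad
 C_I(q)=\prod_{\substack{1\le k<n\\ k\notin I,\ k+1\in I}}\big(1-e^{q_{k+1}-q_k}\big).
\end{equation}
Up to the sign of the coupling, the coefficients of $R_n$ are the integrals of the relativistic Toda lattice of Ruijsenaars \cite{R}. They are positive for $q\in\Omega$, so we may write
\[
 R_n(u;q,\xi)=1+\sum_{j=1}^ne^{y_j(q,\xi)}u^j
 \qquad\text{and set}\qquad
 H(q,\xi)=\Phi\big(y(q,\xi)\big).
\]

\begin{lemma}\label{lem:H}
Let $q\in\Omega$ and $\xi,\xi'\in\R^n$. If $R_n(\cdot\,;q,\xi)\ne R_n(\cdot\,;q,\xi')$, then
\[
 H(q,\xi')-H(q,\xi)>\nabla_\xi H(q,\xi)\cdot(\xi'-\xi).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:expansion}, each $y_j$ is the logarithm of a positive combination of exponentials of linear functions of $\xi$. Hence it is convex in $\xi$. Moreover, $y_n=\xi_1+\cdots+\xi_n$ is linear. Put $y=y(q,\xi)$ and $y'=y(q,\xi')$. Since $y\ne y'$, Lemma~\ref{lem:Phi} gives
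\[
 \Phi(y')-\Phi(y)>\sum_{j=1}^n\partial_j\Phi(y)(y_j'-y_j)
 \ge\sum_{j=1}^n\partial_j\Phi(y)\,\nabla_\xi y_j(q,\xi)\cdot(\xi'-\xi).
\]
The last sum is $\nabla_\xi H(q,\xi)\cdot(\xi'-\xi)$.
\end{proof}

Our last ingredient is a concave function on Gelfand--Tsetlin patterns. For $a,b\ge0$, let
\[
 f(a)=\int_0^a\log(1-e^{-w})\,dw,\qquad \psi(a,b)=f(a+b)-f(a)-f(b).
\]
For a pattern $z$ and $1\le m\le n$, define
\[
 F_m(z,\eta)=\sum_{l=1}^m\eta_l\big(\langle z^l\rangle-\langle z^{l-1}\rangle\big)
 +\sum_{1\le k\le l<m}\psi\big(z_k^{l+1}-z_k^l,\ z_k^l-z_{k+1}^{l+1}\big),
\]
and put
\[
 W(q,\eta)=\max\{F_n(z,\eta):\ z^n=q\},\qquad q\in\Omega,\ \eta\in\R^n.
\]
The function $F_n$ is the semiclassical phase in the formula of Gerasimov, Lebedev, and Oblezin \cite{GLO} for $q$-Whittaker functions, and is an analogue of Givental's phase function \cite{Gi}. We will not use these interpretations.

\begin{lemma}\label{lem:W}
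Let $q\in\Omega$ and $\eta\in\R^n$. The maximum defining $W(q,\eta)$ is attained at exactly one pattern $z$. It is the unique strict pattern with top row $q$ at which $\partial F_n/\partial z_k^l=0$ for $1\le k\le l<n$. The function $W$ is smooth, with
\begin{equation}\label{eq:envelope}
 \frac{\partial W}{\partial q_k}=\frac{\partial F_n}{\partial z_k^n}(z,\eta),\qquad
 \frac{\partial W}{\partial\eta_l}=\langle z^l\rangle-\langle z^{l-1}\rangle.
\end{equation}
Furthermore, $W(q,\eta)\to0$ as $q\to0$.
\end{lemma}

\begin{proof}
For $a,b>0$, the second derivative of $\psi$ in a direction $(d_1,d_2)\ne0$ is
\[
 \frac{(d_1+d_2)^2}{e^{a+b}-1}-\frac{d_1^2}{e^a-1}-\frac{d_2^2}{e^b-1}.
\]
It is negative by the Cauchy--Schwarz inequality, because $(e^a-1)+(e^b-1)<e^{a+b}-1$. When the top row is fixed, the differences $z_k^{l+1}-z_k^l$ determine the pattern. Thus the Hessian of $F_n$ in the variables $z_k^l$, $l<n$, is negative definite at every strict pattern.

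Suppose that a maximizer $z$ is not strict, and take the largest $l$ for which equality occurs in \eqref{eq:interlace}. The row $z^{l+1}$ is strictly decreasing, since it either equals $q$ or interlaces strictly with $z^{l+2}$. Hence, in one of the terms $\psi(a,b)$, exactly one argument vanishes. Move from $z$ along a segment towards a strict pattern with the same top row. Since $f'(0+)=-\infty$, this term has right derivative $+\infty$ at $z$. The other terms are concave along the segment, so their right derivatives are greater than $-\infty$. This contradicts maximality.

Therefore every maximizer is an interior critical point, and strict concavity shows that there is only one such point. It depends smoothly on $(q,\eta)$ by the implicit function theorem, and the chain rule gives \eqref{eq:envelope}. Finally, all entries of $z$ lie in $[q_n,q_1]$, while $F_n$ is continuous and $F_n(0,\eta)=0$. This proves the last assertion.
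\end{proof}

\section{Main lemmas}

We first write out the equations for the maximizer. For a strict pattern $z$, let
\[
 g_k^l=\exp\frac{\partial F_l}{\partial z_k^l}(z,\eta),\qquad 1\le k\le l\le n.
\]
In particular, $g_1^1=x_1$. When two consecutive rows $z^l$ and $z^{l+1}$ are under consideration, we use the abbreviations
\[
 \alpha_k=e^{z_k^l-z_k^{l+1}},\qquad \beta_k=e^{z_{k+1}^{l+1}-z_k^l},\qquad
 \rho_k=\frac{1-\beta_k}{1-\alpha_k},\qquad m_k=\frac{1-\alpha_k\beta_k}{1-\alpha_k}
\]
for $1\le k\le l$, and we set $\rho_0=m_0=m_{l+1}=1$. The two partial derivatives of $\psi$ at the point $(-\log\alpha_k,-\log\beta_k)$ are $\log m_k$ and $\log(m_k/\rho_k)$. It follows that
\begin{equation}\label{eq:g}
 g_k^{l+1}=x_{l+1}\frac{m_k\rho_{k-1}}{m_{k-1}},\qquad 1\le k\le l+1,
\end{equation}
and that
\[
 \frac{\partial F_n}{\partial z_k^l}=\frac{\partial F_{l+1}}{\partial z_k^l}=\log g_k^l-\eta_{l+1}-\log\rho_k,\qquad 1\le k\le l<n.
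\]
Thus a strict pattern is the maximizer in Lemma~\ref{lem:W} if and only if
\begin{equation}\label{eq:critical}
 g_k^l=x_{l+1}\rho_k,\qquad 1\le k\le l<n.
\end{equation}

The next lemma shows that, for each $\eta$, the function $W(\cdot\,,\eta)$ solves the Hamilton--Jacobi equation for $H$ on the whole of $\Omega$.

\begin{lemma}\label{lem:HJ}
For all $q\in\Omega$ and $\eta\in\R^n$,
\begin{equation}\label{eq:isospectral}
 R_n\big(u;q,\nabla_qW(q,\eta)\big)=\prod_{i=1}^n(1+e^{\eta_i}u).
\end{equation}
Consequently,
\begin{equation}\label{eq:HJ}
 H\big(q,\nabla_qW(q,\eta)\big)=\tfrac12|\eta|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be the maximizer, and put $\xi^l=(\log g_1^l,\ldots,\log g_l^l)$. By \eqref{eq:envelope}, $\xi^n=\nabla_qW(q,\eta)$. Since $R_1(u;z^1,\xi^1)=1+x_1u$, it suffices to show that
\begin{equation}\label{eq:step}
 R_{l+1}(u;z^{l+1},\xi^{l+1})=(1+x_{l+1}u)\,R_l(u;z^l,\xi^l),\qquad 1\le l<n.
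\end{equation}

Fix $l$, and write $v=x_{l+1}u$ and $R_k=R_k(u;z^l,\xi^l)$. By \eqref{eq:rec} and \eqref{eq:critical}, we have $R_1=1+\rho_1v$ and
\begin{equation}\label{eq:lower}
 R_k=(1+\rho_kv)R_{k-1}-\alpha_k\rho_k\beta_{k-1}vR_{k-2},\qquad 2\le k\le l.
\end{equation}
Introduce the polynomials
\[
 S_0=1,\qquad S_k=R_k+\beta_kvR_{k-1}\quad(1\le k\le l),\qquad S_{l+1}=(1+v)R_l.
\]
We will check that they satisfy the recurrence associated with the row $z^{l+1}$. The computation uses the identities
\[
 m_k=\rho_k+\beta_k=1+\alpha_k\rho_k,\qquad 1\le k\le l.
\]

We claim that
\begin{equation}\label{eq:S}
 S_k=m_k(1+v)R_{k-1}-(m_k-1)S_{k-1},\qquad 1\le k\le l+1.
\end{equation}
For $k=1$, both sides equal $1+m_1v$. For $k=l+1$, this is the definition of $S_{l+1}$. For $2\le k\le l$, we substitute $\beta_{k-1}vR_{k-2}=S_{k-1}-R_{k-1}$ into \eqref{eq:lower} and get
\[
 R_k=(m_k+\rho_kv)R_{k-1}-(m_k-1)S_{k-1}.
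\]
Adding $\beta_kvR_{k-1}$ proves \eqref{eq:S}.

Now let $1\le k\le l$. Multiply the definition of $S_k$ by $1+v$, and use \eqref{eq:S} to eliminate $(1+v)R_k$ and $(1+v)R_{k-1}$. This gives
\[
 (1+v)S_k=S_k+\frac{S_{k+1}-S_k}{m_{k+1}}+\frac{\beta_kv}{m_k}\big(S_k+\alpha_k\rho_kS_{k-1}\big).
\]
Hence, by \eqref{eq:g},
\[
 S_{k+1}-S_k=\frac{m_{k+1}\rho_k}{m_k}\,v\big(S_k-\alpha_k\beta_kS_{k-1}\big)
 =g_{k+1}^{l+1}u\big(S_k-e^{z_{k+1}^{l+1}-z_k^{l+1}}S_{k-1}\big).
\]
Also, $S_1=1+m_1v=1+g_1^{l+1}u$. Therefore $S_k=R_k(u;z^{l+1},\xi^{l+1})$ for all $k$, and the case $k=l+1$ is \eqref{eq:step}. Equation \eqref{eq:HJ} follows from \eqref{eq:isospectral} and \eqref{eq:Phi}.
\end{proof}

We now let the order of the moments play the role of time. For $t>-1$, define
\begin{equation}\label{eq:curve}
 z_k^l(t)=\log\frac{\tau_k^l(t)}{\tau_{k-1}^l(t)},\qquad q(t)=q(t;\eta)=z^n(t).
\end{equation}
By Lemma~\ref{lem:moments}, these functions are smooth in $(t,\eta)$, and $q(0)=0$. We will show that $q(t)$ is a trajectory of $H$. Related facts are known: O'Connell \cite{O} described a Toda flow through the critical points of Givental's phase function, and ratios of Toeplitz determinants appear in the law of large numbers for $q$-Whittaker processes of Borodin, Corwin, and Ferrari \cite{BCF}.

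\begin{lemma}\label{lem:trajectory}
For $t>0$, we have $q(t)\in\Omega$ and
\begin{equation}\label{eq:gradients}
 \nabla_qW(q(t),\eta)=q(t+1)-q(t),\qquad \nabla_\eta W(q(t),\eta)=t\eta.
\end{equation}
Moreover,
\begin{equation}\label{eq:velocity}
 \dot q(t)=\nabla_\xi H\big(q(t),\nabla_qW(q(t),\eta)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $1\le l<n$. In the notation of Lemma~\ref{lem:bilinear}, the array \eqref{eq:curve} has
\[
 \alpha_k=\frac{\tau_{k-1}\sigma_k}{\tau_k\sigma_{k-1}},\qquad
 \beta_k=\frac{\tau_{k+1}\sigma_{k-1}}{\tau_k\sigma_k}.
\]
Put $\gamma_k=\tau_k^+/\tau_k$ and $\delta_k=\sigma_k^+/\sigma_k$. Identities \eqref{eq:B0}--\eqref{eq:B2} take the form
\[
 1-\alpha_k\beta_k=\frac{\tau_k^-}{\tau_k}\,\gamma_k,\qquad
 1-\alpha_k=\frac{\tau_k^-}{\tau_k}\,x_{l+1}\delta_{k-1},\qquad
 1-\beta_k=\frac{\tau_k^-}{\tau_k}\,\delta_k.
\]
Since $t-1>-1$, these quantities are positive by Lemma~\ref{lem:moments}. Thus $z(t)$ is a strict pattern, and $q(t)\in\Omega$. Taking quotients, we obtain
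\[
 m_k=\frac{\gamma_k}{x_{l+1}\delta_{k-1}},\qquad \frac{\rho_k}{m_k}=\frac{\delta_k}{\gamma_k},\qquad 1\le k\le l.
\]
The first formula also holds for $k=l+1$, by \eqref{eq:tau-values}, and the second also holds for $k=0$. Substitution into \eqref{eq:g} gives $g_k^{l+1}=\gamma_k/\gamma_{k-1}$. Together with $g_1^1=x_1$, this means that
\[
 \log g_k^l=z_k^l(t+1)-z_k^l(t),\qquad 1\le k\le l\le n.
\]
For $l<n$, it follows that $g_k^l=\delta_k/\delta_{k-1}=x_{l+1}\rho_k$. Thus \eqref{eq:critical} holds, and $z(t)$ is the maximizer for $W(q(t),\eta)$. Since $\langle z^l(t)\rangle=\log\tau_l^l(t)=t(\eta_1+\cdots+\eta_l)$, formulas \eqref{eq:gradients} follow from \eqref{eq:envelope}.

To prove \eqref{eq:velocity}, let $M$ be the matrix with entries $M_{l,k}=\partial^2W/\partial\eta_l\,\partial q_k$, evaluated at $(q(t),\eta)$. Differentiate the second formula in \eqref{eq:gradients} with respect to $t$, and differentiate \eqref{eq:HJ} with respect to $\eta$ at fixed $q$. We get
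\[
 M\dot q(t)=\eta,\qquad M\,\nabla_\xi H\big(q(t),\nabla_qW(q(t),\eta)\big)=\eta.
\]
Suppose that the $x_i$ are distinct. The map $\eta\mapsto(s_1,\ldots,s_n)$ then has nonzero Jacobian $\prod_ix_i\prod_{i<j}(x_i-x_j)$. By \eqref{eq:isospectral}, for each fixed $q$ this map factors through $\eta\mapsto\nabla_qW(q,\eta)$. Hence $M$ is invertible, which proves \eqref{eq:velocity} in this case. Both sides of \eqref{eq:velocity} are continuous in $\eta$, so it holds in general.
\end{proof}

The last lemma compares two solutions of the Hamilton--Jacobi equation along a trajectory, as in the classical field argument of Weierstrass. It shows how to recover $\eta$ from a single point of the curve $q(t)$.

\begin{lemma}\label{lem:max}
Let $T>0$ and $q=q(T;\eta)$. The function
\[
 \zeta\mapsto W(q,\zeta)-\frac T2|\zeta|^2,\qquad\zeta\in\R^n,
\]
attains its maximum exactly at the permutations of $\eta$.
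\end{lemma}

\begin{proof}
Fix $\zeta$. For $t>0$, put $q(t)=q(t;\eta)$ and
\[
 \Delta(t)=W(q(t),\zeta)-W(q(t),\eta),\qquad
 \xi=\nabla_qW(q(t),\eta),\qquad \xi'=\nabla_qW(q(t),\zeta).
\]
By Lemma~\ref{lem:W}, $\Delta(t)\to0$ as $t\to0^+$. By \eqref{eq:velocity},
\[
 \Delta'(t)=\nabla_\xi H(q(t),\xi)\cdot(\xi'-\xi).
\]

Suppose that $\zeta$ is not a permutation of $\eta$. Then \eqref{eq:isospectral} shows that $R_n(\cdot\,;q(t),\xi)\ne R_n(\cdot\,;q(t),\xi')$. Lemma~\ref{lem:H} and \eqref{eq:HJ} give
\[
 \Delta'(t)<H(q(t),\xi')-H(q(t),\xi)=\tfrac12|\zeta|^2-\tfrac12|\eta|^2.
\]
Integrating over $(0,T]$, we obtain
\begin{equation}\label{eq:strict}
 W(q,\zeta)-\frac T2|\zeta|^2<W(q,\eta)-\frac T2|\eta|^2.
\end{equation}
By continuity, $\eta$ is a point of maximum. By \eqref{eq:moments}, $q(T;\eta)$ is symmetric in the coordinates of $\eta$, so the same is true of every permutation of $\eta$. Inequality \eqref{eq:strict} excludes all other points.
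\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\eta$ and $\zeta$ be the vectors of logarithms of the eigenvalues of $A^*A$ and $B^*B$, respectively.

First, let $p>0$, and put $T=p/2$. By \eqref{eq:moments} and \eqref{eq:curve},
\[
 q_1(T;\eta)+\cdots+q_k(T;\eta)=\log c_k(T)+p\Lambda_k^p(A),\qquad 1\le k\le n,
\]
and the same formula holds for $\zeta$ and $B$. Hence $q(T;\eta)=q(T;\zeta)$. Applying Lemma~\ref{lem:max} to $\eta$ and to $\zeta$, we see that the permutations of $\eta$ and the permutations of $\zeta$ are the points of maximum of one and the same function. Thus $\zeta$ is a permutation of $\eta$.

Now let $p=0$. Differentiating the logarithm of \eqref{eq:moments} at $t=0$ gives
\begin{equation}\label{eq:initial}
 \dot q_1(0;\eta)+\cdots+\dot q_k(0;\eta)=c_k'(0)+2\Lambda_k^0(A),\qquad 1\le k\le n.
\end{equation}
Hence $\dot q(0;\eta)=\dot q(0;\zeta)$. We compute this vector by letting $t\to0^+$ in \eqref{eq:velocity}.

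Put $\xi(t)=\nabla_qW(q(t),\eta)$. By \eqref{eq:isospectral}, $y_j(q(t),\xi(t))=\log s_j$ for every $t>0$. Thus \eqref{eq:expansion} yields
\[
 \frac{\partial y_j}{\partial\xi_k}\big(q(t),\xi(t)\big)=\sum_{|I|=j,\ k\in I}\theta_I(t),\qquad
 \theta_I(t)=\frac{C_I(q(t))}{s_{|I|}}\prod_{i\in I}e^{\xi_i(t)},
\]
where $\sum_{|I|=j}\theta_I(t)=1$. As $t\to0^+$, the vector $\xi(t)$ stays bounded by \eqref{eq:gradients}, and $q(t)\to0$. Therefore $\theta_I(t)\to0$ unless $I=\{1,\ldots,|I|\}$. Consequently, $\partial y_j/\partial\xi_k$ tends to $1$ if $k\le j$, and to $0$ otherwise. From \eqref{eq:velocity} and the chain rule, we conclude that
\begin{equation}\label{eq:gradient}
 \dot q_k(0;\eta)=\sum_{j=k}^n\partial_j\Phi(\log s_1,\ldots,\log s_n),\qquad 1\le k\le n.
\end{equation}

It follows that $\nabla\Phi(\log s_1,\ldots,\log s_n)$ is the same for $A$ and $B$. The gradient of a strictly convex function is injective, so $A$ and $B$ have the same polynomial $Q$, and hence the same singular values.
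\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) The matrix $AG$ has the same law as $AGU$, where $U$ is an independent Haar unitary matrix. As in \eqref{eq:Newman}, the sum of its $k$ largest Lyapunov exponents is $\E\log J(AG,L)$, where $L$ is uniform and independent of $G$. We have $J(AG,L)=J(A,GL)\,J(G,L)$, and $GL$ is uniformly distributed. Thus this sum equals $\Lambda_k^0(A)+\E\log J(G,L)$. The second term is finite and does not depend on $A$, so Theorem~\ref{thm:main} applies with $p=0$.

(ii) The projection onto $L$ of the image of the unit ball under $A^*$ has $2k$-dimensional volume $\frac{\pi^k}{k!}J(A,L)^2$. It remains to apply Theorem~\ref{thm:main} with $p=2t$.
\end{proof}

\begin{remark}
Combining \eqref{eq:dPhi}, \eqref{eq:initial}, and \eqref{eq:gradient}, we obtain the gaps in the Lyapunov spectrum of $AU_N\cdots AU_1$:
\[
 2(\mu_k-\mu_{k+1})=s_k\int_0^\infty\frac{u^{k-1}}{Q(u)}\,du-\frac1k-\frac1{n-k},\qquad 1\le k<n.
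\]
By \eqref{eq:gradient}, the coefficients of $Q$ can be found from $\mu_1,\ldots,\mu_n$ by minimizing the sum of $\Phi$ and a known linear function.
\end{remark}

\begin{remark}\label{rem:negative}
Theorem~\ref{thm:main} fails for $p=-n$ when $n\ge3$. Indeed, by \eqref{eq:GN} and continuity, the expectation in that formula depends on $\nu$ only through the multiset $\{\nu_j+n-j\}$, and adding $c$ to every $\nu_j$ multiplies it by $s_n^c$. Comparing the multisets for $D_1^{-n/2}$ and $D_{n-1}^{-n/2}$, we get
\[
 \E D_1^{-n/2}=s_n^{n/2-1}\,\E D_{n-1}^{-n/2}.
\]
Thus $\Lambda_1^{-n}$ is a function of $\Lambda_{n-1}^{-n}$ and $\Lambda_n^{-n}$. By invariance of domain, the remaining $n-1$ continuous functions cannot separate the points of $\Omega$.
\end{remark}

\bigskip

\noindent{\bf AI Disclaimer.} This manuscript, including its proofs, was produced by an AI system.

\end{document}
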